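\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\dist}{\mathrm{dist}}

\title{The Optimal Worst-Case Slowdown for \\ Interactive Coding over Erasure Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the simulation of synchronous protocols on an undirected network of $n$ nodes whose edges are independent binary erasure channels. The best known slowdown for a general topology has been the $O(\log n)$ bound of Rajagopalan and Schulman, while the best known lower bound is $\Omega(\log n/\log\log n)$, proved for the star by Braverman, Efremenko, Gelles, and Haeupler. We close this gap by showing that every $T$-round protocol on every graph can be simulated with high probability in $O(T\log n/\log\log n+\log n)$ rounds. Hence, under erasures, the worst-case slowdown is $\Theta(\log n/\log\log n)$, and the star is the hardest topology up to a constant factor.
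\end{abstract}

\section{Introduction}

The cost of protecting a distributed protocol against noise is measured by its \emph{slowdown}, the factor by which the number of rounds grows. When every edge suffers independent noise at a constant rate, the main known results are as follows:
\begin{itemize}
\item Rajagopalan and Schulman \cite{RS} obtained a slowdown of $O(\log(\Delta+1))$ on any graph of maximum degree $\Delta$, and hence $O(\log n)$ on any graph with $n$ nodes.
\item Alon, Braverman, Efremenko, Gelles, and Haeupler \cite{ABEGH} obtained a constant slowdown on the complete graph and on certain highly connected regular graphs.
\item Braverman, Efremenko, Gelles, and Haeupler \cite{BEGH} showed that the optimal slowdown on the star is $\Theta(\log n/\log\log n)$. Their lower bound already holds for erasure noise.
\end{itemize}
These results determine the worst case over all topologies only up to a factor of $\log\log n$. They leave open whether some network is harder than the star, and indeed whether the $O(\log n)$ bound can be improved at all.

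In this paper, we settle this question for erasure channels. Specifically, we give a scheme with slowdown $O(\log n/\log\log n)$ on every graph (Theorem \ref{thm:main}), which matches the lower bound for the star (Corollary \ref{cor:tight}). The scheme uses neither feedback nor shared randomness. It does rely on erasures being visible to the receiver, and we do not resolve the corresponding question for bit flips.

We first discuss related work, and then give the model, the results, and an outline of the proof.

\subsection{Related Work}

{\bf Interactive coding.} Schulman \cite{Schulman} showed that a constant slowdown suffices for two parties; see \cite{survey} for a survey of later developments. Other network models include adversarial noise \cite{HS}, protocols in which nodes may stay silent \cite{GK}, and radio networks with erasures \cite{CHHZ}. Consensus over erasure channels was studied in \cite{SH}.

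{\bf Reliability from disjoint paths.} Relaying a bit along many short paths is the basis of \cite{ABEGH}. For a fixed network with a single source and destination, Ling and Scarlett \cite{LS} derived maxflow-based error exponents by adding the exponents of edge-disjoint paths. We use an elementary erasure form of this principle, but need it for polynomially many pairs at once. This raises congestion issues similar to those addressed by the cycle covers of Parter and Yogev \cite{PY}.

{\bf Decompositions along small cuts.} Lean tree decompositions \cite{CDHH,Korhonen} split a graph along small separators into well-connected parts. We use them to decide where disjoint paths are available, and where the simulation must instead compute ahead.

\section{Problem Setup}

Let $G$ be a connected simple undirected graph with $n$ nodes, known to all of them. In a \emph{$T$-round protocol}, each node has a private input, and in each round it sends one bit to each neighbor. These bits are arbitrary functions of its input and of the bits that it received in earlier rounds. Any random coins are treated as part of the inputs.

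A \emph{simulation} runs on the same graph, but each transmitted bit is independently erased with a fixed probability $\epsilon\in(0,1)$. It succeeds if every node outputs all the bits that it would have received in the noiseless protocol. Error probabilities are worst-case over the inputs, and logarithms have base $2$.

\begin{theorem}\label{thm:main}
Fix $\epsilon\in(0,1)$ and $A\ge1$. For all sufficiently large $n$, every $T$-round protocol on every $n$-node graph has a deterministic simulation with error probability at most $n^{-A}$ that uses
\begin{equation}
O\Big(T\,\frac{\log n}{\log\log n}+\log n\Big)
\end{equation}
rounds. The implied constant depends only on $\epsilon$ and $A$.
\end{theorem}
\begin{proof}
In Section \ref{sec:reduction}, we deduce this from Theorem \ref{thm:block} below.
\end{proof}

The result is asymptotic, and we make no claim about computational efficiency. For the converse, define the slowdown $\mathsf{S}_\epsilon(G)=\limsup_{T\to\infty}R(T)/T$, where $R(T)$ is the least number of rounds in which every $T$-round protocol can be simulated with error probability at most $1/n$, allowing private coins. The lower bound of \cite{BEGH}, which is proved for a pointer jumping task over erasure channels, gives the following.

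\begin{theorem}\label{thm:star}
{\em \cite{BEGH}} The $n$-node star has $\mathsf{S}_{1/3}=\Omega(\log n/\log\log n)$.
\end{theorem}

Any fixed erasure probability can be emulated from $1/3$ at constant cost, by repeating each bit and then discarding it at random. Theorems \ref{thm:main} and \ref{thm:star} therefore give a tight bound.

\begin{cor}\label{cor:tight}
For every fixed $\epsilon\in(0,1)$, the maximum of $\mathsf{S}_\epsilon(G)$ over all $n$-node graphs is $\Theta(\log n/\log\log n)$.
\end{cor}

Throughout, $L=\log n$, and $k$ is the largest power of two not exceeding $c\log L$, where $c>0$ is a small absolute constant chosen in Section \ref{sec:witness}. The constants in the expressions $2^{O(k)}$ and $k^{O(1)}$ are absolute, and $n$ is always sufficiently large. Most of the paper is devoted to the following statement.

\begin{theorem}\label{thm:block}
For fixed $\epsilon$ and $A$, every $k$-round protocol can be simulated in $O(L)$ rounds with error probability at most $n^{-A}$. Moreover, each node either gives the correct output or gives none. This last property persists when some nodes withhold their inputs, and such nodes need not know the protocol.
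\end{theorem}
\begin{proof}
See Section \ref{sec:proof}, which builds on Sections \ref{sec:decomp}--\ref{sec:backup}.
\end{proof}

The difficulty is that among polynomially many cuts of $\lambda$ edges, one may be silent for about $L/\lambda$ rounds, while we can spend only $O(L/k)$ rounds per simulated round. We deal with this as follows:
\begin{itemize}
\item In Section \ref{sec:decomp}, we cover $G$ by regions, and decompose each region along cuts of fewer than $k$ edges.
\item In Section \ref{sec:lookahead}, each set behind such a cut computes ahead, on a list of possibilities for its incoming bits. A potential function keeps all lists short even when the cuts are nested.
\item In Section \ref{sec:backup}, we equip each transfer in this computation with backup routes.
\item In Section \ref{sec:proof}, we use these routes only after repeated erasures, so that they rarely compete, and we bound the total delay using the same potential function.
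\end{itemize}

\section{Preliminaries}

\subsection{Packets}

\begin{lemma}\label{lem:packet}
A packet of $B$ bits can be sent across an edge in $O(B)$ rounds so that it is either received correctly or declared lost. The loss event depends only on the erasure pattern, and has probability at most $2^{-B}$.
\end{lemma}
\begin{proof}
Take a binary code of length $B'=\Theta(B)$, $B'\ge B$, and relative distance $1/4$. Repeat each code bit until its erasure probability is at most $2^{-8}$. Declare a loss if at least a quarter of the code bits are erased, which has probability at most $2^{B'}2^{-2B'}\le 2^{-B}$.
\end{proof}

\subsection{Reduction to Short Protocols}\label{sec:reduction}

We now derive Theorem \ref{thm:main} from Theorem \ref{thm:block}. If $T\le n^2$, apply the latter $\lceil T/k\rceil$ times with $A+4$ in place of $A$. A node's input to each block includes the bits received earlier, and a node lacking these withholds its input.

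If $T>n^2$, divide the protocol into $q$ chunks of $n^2$ rounds. Each node counts its completed chunks, and these counts will always differ by at most one. An epoch begins with $n$ steps in which the nodes flood the set of counts modulo $3$, using packets of $\lceil(A+5)L\rceil$ bits. A node that loses a packet or hears ``abort'' sends ``abort'' in all remaining steps. A node that never aborts has heard all the residues, and so knows the minimum count.

The first chunk not yet completed by everyone is then simulated as above, with aborted nodes withholding their inputs and ignoring their outputs. Given the past, each epoch raises the minimum count with probability at least $1-n^{-A-1}$. Hence $2q$ epochs suffice except with probability $2^{2q}n^{-(A+1)q}\le n^{-A}$, and they take $O(TL/k)$ rounds.

\subsection{Graphs of Small Radius}

We write $\partial S$ for the set of edges with exactly one end in $S$.

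\begin{lemma}\label{lem:radius}
Consider a graph in which every vertex is within distance $d$ of a vertex $\rho$.
\begin{itemize}
\item[(a)] A strictly nested sequence of sets $S\not\ni\rho$ with $|\partial S|\le a$ has at most $2^{2d+a}$ members.
\item[(b)] If $S\not\ni\rho$ induces a connected subgraph and $|\partial S|\le a$, then this subgraph has diameter at most $a(2d+1)$.
\item[(c)] If two disjoint vertex sets are joined by $a$ edge-disjoint paths, then the paths can be chosen with total length $2^{O(d+a)}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Fix a breadth-first tree from $\rho$. Let $z_i(S)$ be the sum of $\mathbf 1_S(u)-\mathbf 1_S(\mathrm{parent}(u))$ over the vertices $u$ at depth $i$. Then $z(S)\in\mathbb Z^d$ has $\ell_1$-norm at most $a$, and there are at most $\binom{2d+a}{a}$ such vectors. If $S\subsetneq S'$ and $i$ is the least depth in $S'\setminus S$, then $z_i(S')>z_i(S)$. Thus the vectors are distinct.

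(b) The subgraph is covered by its balls of radius $d$ around the inner ends of $\partial S$. A shortest path has at most $2d+1$ vertices in each ball.

(c) Contract each of the two sets, and take a minimum-cost integral flow of value $a$ with unit costs and capacities. The reduced cost optimality conditions \cite{AMO} give an integer potential $\pi$ that increases by at least $1$ along each edge carrying flow, and changes by at most $1$ across every other edge. The flow therefore consists of $a$ paths on which $\pi$ strictly increases, and it suffices to bound the number of values of $\pi$.

Identify vertices of equal potential, and remove loops and parallel edges. In this quotient, every vertex is within distance $d$ of $\pi(\rho)$, and each set $\{\pi\le t\}$ has at most $a+1$ boundary edges. Applying (a) on each side of $\pi(\rho)$ completes the proof.
\end{proof}

\subsection{Lean Tree Decompositions}

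A tree decomposition assigns a \emph{bag} of vertices to each node of a tree, so that each edge lies in a bag and the bags containing any given vertex form a non-empty subtree. Every clique then lies in a bag. We use the following consequence of the existence of $k$-lean tree decompositions.

\begin{theorem}\label{thm:lean}
{\em (\cite{CDHH}; see also \cite{Korhonen})} Every graph has a tree decomposition in which adjacent bags share fewer than $k$ vertices, and any two subsets of the same bag with the same size $a\le k$ are joined by $a$ vertex-disjoint paths.
\end{theorem}

\section{Decomposing the Network}\label{sec:decomp}

\subsection{Regions}

The next lemma will let us treat $G$ as though it had radius $O(k)$. Its exponentially discounted weights are in the spirit of the clustering in \cite{MPX}. It has an integer parameter $s$ with $k\le s\le L^{1/100}$, which we fix in Section \ref{sec:witness}. We set $\theta=n^{-1/s}$, and note that $1/\theta$ exceeds every fixed power of $L$.

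\begin{lemma}\label{lem:regions}
There is a family of connected induced subgraphs of $G$, called \emph{regions}, where each region $Z$ has a set $R_Z\subseteq V(Z)$ and sets $C(r)\subseteq V(G)$ for $r\in R_Z$, such that:
\begin{itemize}
\item[(a)] Every ball of radius $k$ in $G$ lies in a region, and every vertex lies in at most $s+1$ regions.
\item[(b)] Every vertex of $Z$ is within distance $3k+2$ of $R_Z$ in $Z$.
\item[(c)] For distinct $r_1,\dots,r_p\in R_Z$ with $p\le s$, there are paths in $G$ of length at most $2s$ from $r_i$ to $C(r_i)$, $1\le i\le p$, with no edge on more than two of them.
\item[(d)] For $v\in V(Z)$ and an integer $q\ge k+2$, the union of $C(r)$ over all $r\in R_Z$ with $\dist_Z(v,r)\le q$ has size at most $\theta^{-3q}$.
\end{itemize}
\end{lemma}
\begin{proof}
For an induced subgraph $H$, let $W_H(v)=\sum_{u\in V(H)}\theta^{\dist_H(v,u)}$. Put $H_0=G$, and let $H_{i+1}$ be induced by the vertices $v$ of $H_i$ with $W_{H_i}(v)\le n\theta^{i+1}$. Deleting vertices can only reduce these weights, so $W_{H_i}\le n\theta^i$ on $H_i$. Since all weights are at least $1$, $H_{s+1}$ is empty.

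Fix $0\le i\le s$, write $W=W_{H_i}$ and $W^*=n\theta^i$, and measure distances in $H_i$. Let $V_i$ contain the vertices whose radius-$k$ ball in $G$ lies in $H_i$ but not in $H_{i+1}$. Such a ball contains a vertex of weight above $\theta W^*$, so
\begin{equation}\label{eq:heavyW}
W(v)\ge\theta^{k+1}W^*\qquad(v\in V_i).
\end{equation}
Let $R\subseteq V_i$ be maximal with pairwise distances greater than $2k+2$. The regions for this $i$ are the components $Z$ of the subgraph induced by the vertices within distance $3k+2$ of $R$, with $R_Z=R\cap V(Z)$. This gives (a) and (b).

Draw independent uniform variables $\xi_u\in[0,1]$ for $u\in V(H_i)$, and let
\begin{equation}
C(r)=\{u:\xi_u\le\theta^{\dist(r,u)-k-2}/W^*\}.
\end{equation}
The union in (d) is contained in $\{u:\xi_u\le\theta^{\dist(v,u)-q-k-2}/W^*\}$, whose expected size is at most $\theta^{-2q}$. By the Chernoff bound, (d) fails for a given $(v,q)$ with probability at most $2^{-1/\theta}$. It is trivial for $q\ge s$.

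For (c), fix a shortest path $\gamma(r,u)$ for each connected pair. Consider $r\in R$ and a set $Y$ of at most $L$ vertices, each at distance at least $k+2$ from $r$. By \eqref{eq:heavyW}, the vertices $u$ for which $\gamma(r,u)$ meets $Y$ contribute at most
\begin{equation}
\sum_{y\in Y}\theta^{\dist(r,y)}W(y)\le L\theta^{k+2}W^*\le W(r)/4
\end{equation}
to $W(r)$. Those with $\dist(r,u)>2s$ contribute at most $1/n\le W(r)/4$. The remaining vertices contribute at least $\theta^{k+1}W^*/2$, so $C(r)$ misses all of them with probability at most $e^{-1/(2\theta)}$. There are at most $n^{L+2}$ pairs $(r,Y)$. We may thus fix $\xi$ so that (d) holds and no such miss occurs.

Now choose the paths in (c) in order. For $r_j$, let $Y$ consist of the vertices on earlier paths at distance at least $k+2$ from $r_j$. A vertex can then be reused by path $j$ only if it is within distance $k+1$ of $r_j$, which holds for at most one $j$.
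\end{proof}

We simulate the protocol separately and concurrently in all regions, replacing the bits from outside a region by zeros. By (a), each node obtains its correct $k$-round output in a region containing its ball.

Fix a region $Z$. Let $Z^+$ be obtained by adding a new vertex $\rho$ adjacent to $R_Z$, so that Lemma \ref{lem:radius} applies with $d=3k+3$. The new edges carry no bits of the protocol, and Section \ref{sec:witness} replaces them by paths of $G$. From now on, $\partial S$ is taken in $Z^+$, and $\lambda(S)=|\partial S|$.

\subsection{A Tree of Small Cuts}

\begin{dfn}
A set of edges of $Z^+$ is \emph{linked} if, whenever two of its subsets have the same size $a\le k$ and no common endpoint, their endpoint sets are joined by $a$ edge-disjoint paths in $Z^+$.
\end{dfn}

\begin{lemma}\label{lem:tree}
There is a rooted tree $\calT$ of vertex sets, with root $V(Z)$ and singleton leaves, in which each non-leaf is partitioned by its children, such that:
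\begin{itemize}
\item[(a)] Each set induces a connected subgraph of $Z$, and each set other than the root and the leaves has $\lambda<k$.
\item[(b)] For each non-leaf $U$, the union $Q_U$ of $\partial S$ over the children $S$ of $U$ is linked.
\item[(c)] Each set has at most $D=2^{O(k)}$ ancestors, including itself.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm:lean} to the line graph of $Z^+$. Its bags are linked sets of edges. Assign each vertex of $Z^+$ to a node whose bag contains all its incident edges, and root the decomposition at the node of $\rho$. Let $X_t$ be the set of vertices of $Z$ assigned to the subtree at $t$. For a non-root node $t$, each edge of $\partial X_t$ occurs in a bag inside this subtree and in one outside it. It therefore lies in the bags of both $t$ and its parent.

Let $\calT$ consist of the singletons and the vertex sets of the components of the graphs $Z[X_t]$, ordered by inclusion. Any two of these are nested or disjoint. The boundary of a component of $Z[X_t]$ lies in $\partial X_t$, which gives (a).

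For a non-leaf $U$, take the deepest $t$ for which $U$ is a component of $Z[X_t]$. Each child of $U$ is either a vertex assigned to $t$ or a component of $Z[X_{t'}]$ for a child $t'$ of $t$. Hence $Q_U$ lies in the bag of $t$, which gives (b). Part (c) follows from Lemma \ref{lem:radius}(a).
\end{proof}

A non-root set is \emph{light} if $\lambda<k$, and \emph{heavy} otherwise; heavy sets are leaves. By Lemma \ref{lem:radius}(b), light sets induce subgraphs of diameter $O(k^2)$. For a leaf $U$ we put $Q_U=\partial U$, which is trivially linked. In all cases $\partial U\subseteq Q_U$, and we write $\kappa(U)=\min(k,|Q_U|)$.

\section{The Look-Ahead Computation}\label{sec:lookahead}

This section specifies what is computed and where, without yet considering noise. We extend the protocol to $3k$ rounds by appending rounds in which only zeros are sent.

\subsection{Lists of Histories}

For $0\le j<\log k$ and $S\in\calT$, let $S^{(j)}$ be the smallest set of $\calT$ that contains $S$ and has $\lambda<2^{j+1}$, or the root if there is none. Define
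\begin{equation}\label{eq:psi}
\Psi(S)=\sum_{0\le j<\log k}2^{-j}\log\frac{|V(Z)|}{|S^{(j)}|},\qquad \eta(S)=\Big\lfloor\frac{k\Psi(S)}{L}\Big\rfloor .
\end{equation}
Informally, the $j$-th term is the delay that we allow for cuts of about $2^j$ edges between the root and $S$. Both functions vanish at the root and are non-decreasing away from it, with $\Psi\le2L$ and $\eta\le2k$. A child $S$ of $U$ will run $\delta_S=\eta(S)-\eta(U)$ rounds ahead of $U$. Note that $\delta_S=0$ when $S$ is heavy.

A \emph{history} of length $t$ for $S$ is an assignment of values to the bits entering $S$ from $V(Z)\setminus S$ in rounds $1,\dots,t$. Together with the true inputs in $S$, it determines all bits sent by nodes of $S$ up to round $t+1$. In particular, a history $x$ for $U$ induces a history $x|_S$ of the same length for every $S\subseteq U$. This operation is transitive and commutes with taking prefixes.

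We define \emph{lists} $\calH_S(t)$ of length-$t$ histories for $0\le t\le3k$. The list of the root contains its unique history. For a child $S$ of $U$, put $t'=\max(t-\delta_S,0)$ and
\begin{equation}\label{eq:list}
\calH_S(t)=\{y:\text{the length-$t'$ prefix of $y$ equals $x|_S$ for some }x\in\calH_U(t')\}.
\end{equation}

\begin{lemma}\label{lem:lists}
The lists have the following properties.
\begin{itemize}
\item[(a)] Prefixes of listed histories are listed. If $S$ is a child of $U$ and $x\in\calH_U(t)$, then $x|_S\in\calH_S(t)$.
\item[(b)] For a leaf $\{v\}$, all members of $\calH_{\{v\}}(3k)$ agree with the noiseless execution on $Z$ in the first $k$ rounds.
\item[(c)] For light $S$, we have $|\calH_S(t)|\le2^{6k}$.
\end{itemize}
\end{lemma}
\begin{proof}
The first claim in (a) follows by induction from the root, and the second follows from the first and \eqref{eq:list}. Iterating \eqref{eq:list} gives the following for any ancestor $U$ of $S$: after deleting the last $\eta(S)-\eta(U)$ rounds of a listed history for $S$ (or all rounds, if there are fewer), what remains is induced by a listed history for $U$. Taking $U$ to be the root gives (b).

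For (c), let $S^{(-1)}$ be the root, and note that $S^{(\log k-1)}=S$. The terms of \eqref{eq:psi} with index below $j$ agree for $S^{(j)}$ and $S^{(j-1)}$, so
\begin{equation}
\Psi(S^{(j)})-\Psi(S^{(j-1)})\le 2^{1-j}\log\frac{|S^{(j-1)}|}{|S^{(j)}|}.
\end{equation}
If these two sets differ, then fewer than $2^{j+1}$ bits enter $S^{(j)}$ per round. Applying the preceding observation to each consecutive pair yields
\begin{equation}
\log|\calH_S(t)|\le\sum_{0\le j<\log k}2^{j+1}\Big(1+\frac kL\,2^{1-j}\log\frac{|S^{(j-1)}|}{|S^{(j)}|}\Big)\le2k+4k,
\end{equation}
since the logarithms telescope.
\end{proof}

\subsection{Stations and Links}

A vertex of small degree may be cut off for a long time, so we replicate intermediate results. A \emph{station} is a set of at most $k$ edges of $Z^+$, each assigned one of its endpoints in $Z$ as its \emph{host}. The station \emph{holds} a value if, for more than half of its edges, the host knows the value. We use the following stations:
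\begin{itemize}
\item Each child $S$ of $U$ has a \emph{proxy}, consisting of $\kappa(U)$ edges of $Q_U$. If $S=\{v\}$ is heavy, these are $k$ edges at $v$, all hosted by $v$. Proxies of light sets are chosen in Lemma \ref{lem:trunk}.
\item Each light set $U$ has a \emph{head}, consisting of $\kappa(U)$ edges of $Q_U$. For $U=\{v\}$, this is $\partial U$ hosted by $v$. Otherwise, it is a copy of the proxy of one child of $U$.
\end{itemize}
Stations communicate over \emph{links}. Each link has a \emph{home} in $\calT$ and a \emph{strength} in $\{1,\dots,k\}$:
\begin{itemize}
\item For each non-leaf $U$, there is a link between the proxies of any two adjacent children. If $U$ is light, there is also a link between its head and the proxy of each child $S$ with $\partial S\cap\partial U\ne\emptyset$. All these links have home $U$ and strength $\kappa(U)$.
\item For each light $S$, there is a link between its head and its proxy, with home $S$ and strength $\lambda(S)$.
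\end{itemize}

\begin{lemma}\label{lem:trunk}
The proxies can be chosen so that each link has a \emph{trunk}, i.e., a connected subgraph of $Z$ with $k^{O(1)}$ edges containing all hosts of its two stations, and each edge of $Z$ lies in $2^{O(k)}$ trunks.
\end{lemma}
\begin{proof}
For a non-leaf $U$, form the connected multigraph whose vertices are the children of $U$ and whose edges are $Q_U$, treating $\partial U$ as loops. Take a closed walk traversing each edge exactly twice. For each light child $S$, choose a visit to $S$, and let its proxy be the next $\kappa(U)$ distinct edges of the walk, hosted at endpoints in $U$.

These edges occur within $2k$ steps. Joining consecutive ones by shortest paths inside the children gives a connected subgraph $F_S$ of $Z[U]$ with $k^{O(1)}$ edges, which contains the hosts and a vertex of $S$. Each step of the walk is used by $O(k)$ proxies, and each light child is visited $O(k)$ times. So for this $U$, an edge lies in $O(k^2)$ of the graphs $F_S$. For heavy $S$, let $F_S$ be its single vertex.

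The trunk of a link consists of the subgraphs associated with its two stations (a single vertex for the head of a leaf) and a connecting path. For sibling proxies, use shortest paths inside the two siblings and one edge between them. For a link involving the head of $U$, use a shortest path in $Z[U]$. Each non-trivial $F_S$ is used by $O(k)$ links, and each light set accounts for $O(k)$ connecting paths. As an edge lies inside at most $D$ sets, it lies in at most $k^{O(1)}D$ trunks.
\end{proof}

\subsection{Tasks}

A \emph{task} computes a value from the values delivered to one station, its \emph{source}, and delivers the result across a link to its \emph{destination}. For a child $S$ of $U$, the \emph{round-$t$ data} of its proxy are $\calH_U(t)$ and the results of the wire tasks (defined next) addressed to it for rounds at most $t$. By Lemma \ref{lem:lists}(a), they determine $x|_S$ for every $x\in\calH_U(t)$. For $1\le t\le3k$, the tasks are as follows:
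\begin{itemize}
\item \emph{Wire.} The proxy of $S$ tells the proxy of an adjacent sibling, for every $x\in\calH_U(t-1)$, which bits $S$ sends to that sibling in round $t$. Similarly, if it has a link to the head of $U$, it tells the head which bits $S$ sends out of $U$. It uses its round-$(t-1)$ data and the round-$t$ table of $S$, or the private input if $S$ is heavy.
\item \emph{Table.} The head of a light set $S$ tells its proxy, for every $y\in\calH_S(t-1)$, which bits leave $S$ in round $t$. It uses $\calH_S(t-1)$ and the round-$t$ wires addressed to it, or the private input if $S$ is a leaf.
\item \emph{List.} The proxy of a light set $S$ computes $\calH_S(t)$ from its round-$(t-\delta_S)$ data, and sends it to the head of $S$.
\item \emph{Relay.} The list $\calH_U(t)$ is passed across one link of a fixed breadth-first tree, which leads from the head of $U$ to the proxies of its children. This tree has depth $O(k^2)$.
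\end{itemize}
The lists of the root, and $\calH_S(t)$ for $t\le\delta_S$, are known in advance and need no tasks. Lemma \ref{lem:lists}(a) ensures that every table lookup succeeds. By Lemma \ref{lem:lists}(b), once every result is held by its destination, each node knows its output.

Each link has $O(k)$ tasks, and each result has $2^{O(k)}$ bits by Lemma \ref{lem:lists}(c). A task whose source has more than one host uses $O(k^2)$ earlier results and no private input. Over all regions, there are at most $n^3$ links and at most $n^3$ tasks.

A \emph{chain} is a sequence of tasks, each of which uses the result of the previous one.

\begin{lemma}\label{lem:chain}
Every chain has length $2^{O(k)}$, and there are $n^{O(k)}$ chains. The homes $U_1,\dots,U_p$ of the links along any chain form a walk in $\calT$ (possibly with pauses), and
\begin{equation}\label{eq:variation}
\sum_{i<p}|\Psi(U_{i+1})-\Psi(U_i)|\le16L.
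\end{equation}
\end{lemma}
\begin{proof}
Label round-$t$ wires and tables by $t$, and tasks carrying a list of length-$t$ histories by $t+\frac12$. Labels do not decrease along a chain. The home moves to its parent upon leaving a table task. It moves to a child $S$ upon entering a list task for $S$, and the label then increases by at least $\delta_S$. Otherwise, the home stays fixed.

Split the chain into maximal runs of wire and table tasks with a common label, and maximal runs of list and relay tasks. There are at most $3k$ runs of the first kind, which move up the tree, and at most $3k+1$ of the second kind, which move down. Each run has length $O(k^2D)$ and is determined by its first and last tasks. This proves the first two claims.

Over the whole chain, the increases in $\eta$ total at most $3k$. In each downward run, including the step into it, the increase in $k\Psi/L$ exceeds that in $\eta$ by at most $1$. The increases in $\Psi$ thus total at most $(6k+1)L/k\le7L$. Since $0\le\Psi\le2L$, the decreases total at most $9L$.
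\end{proof}

\section{Backup Routes}\label{sec:backup}

We say that a graph \emph{serves} a link if one of its components contains the hosts of more than half of the edges of each of the two stations.

\subsection{Small Subgraphs That Tolerate Faults}\label{sec:witness}

\begin{lemma}\label{lem:plus}
For each link of strength $\sigma$, there is a subgraph $\Gamma^+\subseteq Z^+$ with $2^{O(k)}$ edges that contains the trunk, such that $\Gamma^+-F$ serves the link for every set $F$ of fewer than $\sigma/4$ edges.
\end{lemma}
\begin{proof}
Let $Q$ be a linked set with $\sigma\le|Q|\le2k$. Form a graph from $Q$ and, for every pair of subsets in the definition of linkedness, the paths given by Lemma \ref{lem:radius}(c). It has $2^{O(k)}$ edges. We claim that after deleting $f<\sigma/4$ edges, one component contains all but at most $2f$ edges of $Q$.

Indeed, at least $3f+1$ edges of $Q$ survive. The components cannot be split into two groups that each contain $f+1$ of them, since one of the corresponding $f+1$ paths survives. If every component contained at most $f$, then adding components to a group one at a time would produce such a split. Hence some component contains at least $f+1$, and the others together contain at most $f$, which proves the claim.

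For a link of the first kind, apply the claim to the union of its two stations, which lies in $Q_U$, and note that $2f<\sigma/2$. For the link between the head and proxy of $S$, apply it twice: to the union of $\partial S$ with the head, and to the union of $\partial S$ with the proxy. These lie in $Q_S$ and $Q_U$ respectively, where $U$ is the parent of $S$, and both stations have at least $\sigma$ edges. The two resulting components each contain more than half of $\partial S$, and so they meet. In both cases, we finish by adding the trunk.
\end{proof}

Let $\Gamma^\circ$ be the component of $\Gamma^+-\rho$ that contains the trunk. Consecutive links of a chain share a station, and none of the bounds of the form $2^{O(k)}$ so far depends on $s$. We can therefore fix an integer $h_0=2^{O(k)}$, independent of $s$, with the following properties: $h_0\ge k+2$, every chain has at most $h_0$ tasks, and the union of the graphs $\Gamma^\circ$ along a chain is connected and has at most $h_0$ vertices. We now set $s=3h_0^3$.

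\begin{lemma}\label{lem:witness}
Each link has a connected \emph{witness} $\Gamma\subseteq G$ with $2^{O(k)}$ edges that contains its trunk, and a set of witness edges called its \emph{backbone}, such that:
\begin{itemize}
\item[(a)] If the link has strength $\sigma$, and $F$ is a set of fewer than $\sigma/12$ edges disjoint from the backbone, then $\Gamma-F$ serves the link.
\item[(b)] At most $n^4$ different sequences of backbones occur along chains.
\end{itemize}
\end{lemma}
\begin{proof}
Let $r_1,\dots,r_p$ be the vertices of $\Gamma^\circ$ adjacent to $\rho$ in $\Gamma^+$. Take the paths from Lemma \ref{lem:regions}(c), ending at $c_i\in C(r_i)$. The backbone is the union of fixed shortest paths in $G$ from $c_1$ to each $c_i$, and is empty if $p=0$. Each of these has length at most $4s+h_0$. Let $\Gamma$ be the union of $\Gamma^\circ$, the $p$ paths, and the backbone.

For (a), form $F^+$ by adding to $F$ each edge $\rho r_i$ for which the $i$-th path meets $F$. Then $|F^+|\le3|F|<\sigma/4$, so Lemma \ref{lem:plus} applies. In a path between hosts in $\Gamma^+-F^+$, a passage $r_i,\rho,r_j$ can be replaced by the $i$-th path, the backbone, and the $j$-th path.

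For (b), choose the region and a vertex $v$ in the first trunk of the chain, in at most $n^2$ ways. By Lemma \ref{lem:regions}(d), all the vertices $c_i$ along the chain then lie in a fixed set of size at most $\theta^{-3h_0}$. A non-empty backbone is specified by $h_0$ of them, allowing repetitions. This leaves at most $h_0(1+\theta^{-3h_0^2})^{h_0}\le h_02^{h_0}n\le n^2$ sequences.
\end{proof}

A \emph{record} for a link has an alarm bit and a number of fields, each of which is either blank or filled. There is a field for the result of each task of the link. For a task whose source has more than one host, there are also fields for the results that it uses.

We now consider all regions together. Fix an integer $h=2^{O(k)}$ with $h\ge\max(s,2^k,D)$ such that every witness has at most $h$ edges, every edge of $G$ lies in at most $h$ trunks, and every record fits in $h$ bits. Finally, choose the constant $c$ small enough that
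\begin{equation}\label{eq:h}
h\le L^{1/100}.
\end{equation}
A link whose trunk is a single vertex needs no communication, so we disregard such links below.

\subsection{Reducing the Overlap}

Polynomially many witnesses may share an edge. We reduce this overlap by combining a sunflower-type argument \cite{ER} with $k$ disjoint greedy spanners \cite{ADDJS,CLPR}.

\begin{lemma}\label{lem:color}
Each link can be given a color and a \emph{backup graph}, which is an edge-disjoint union of a connected graph $\Pi$ and $k$ trees called \emph{connectors}, such that:
\begin{itemize}
\item[(a)] $\Pi$ contains the trunk and is contained in the witness.
\item[(b)] Each connector has at most $2h^{28}$ edges and contains every \emph{terminal}, meaning every vertex of $\Pi$ incident to a witness edge outside $\Pi$. (If there are no terminals, the connectors are empty.)
\item[(c)] Backup graphs of the same color are edge-disjoint, and a color can be written with $\nu=O(L/h^{25})$ bits.
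\end{itemize}
\end{lemma}
\begin{proof}
Put $g=h^{26}$, $\alpha=4kn^{1/g}$, and $\mu=h(1+\alpha h)^h$. We claim that for any edge set $X_0$ and any family of more than $\mu|X_0|$ links, one of these links has a backup graph satisfying (a) and (b) that avoids $X_0$. If $X_0=\emptyset$, take $\Pi$ to be the whole witness.

Otherwise, start with $X=X_0$. Call a link of the family alive if its trunk avoids $X$. For an alive link, let $\Pi$ be the component of $\Gamma-X$ containing the trunk. Take a maximal collection of alive links whose graphs $\Pi$ are edge-disjoint. If it has at most $\alpha|X|$ members, add the edges of their graphs $\Pi$ to $X$ and repeat.

Each repetition multiplies $|X|$ by at most $1+\alpha h$, and by maximality it removes an edge from $\Pi$ for every link that stays alive. After $h$ repetitions no link would be alive, and the family would have at most $h|X|\le\mu|X_0|$ members. Hence, at some point, the collection has more than $\alpha|X|$ members. All their terminals are endpoints of $X$.

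Start with $k$ edgeless auxiliary graphs on the endpoints of $X$, and process the collection in any order. If two terminals of the current $\Pi$ are at distance at least $2g$ in some auxiliary graph, add one edge between them to one such graph, and label it by $\Pi$. Each auxiliary graph has girth greater than $2g$. By the Moore bound, such a graph on $q$ vertices has at most $q^{1+1/g}+q$ edges. Since $q\le\min(2|X|,n)$, at most $\alpha|X|$ edges are added in total.

Some $\Pi$ therefore adds no edge. In each auxiliary graph, its at most $h+1$ terminals are connected by at most $2gh$ edges. The union of the labels of these edges contains a connector of size at most $2gh^2$. Each label is used in only one auxiliary graph, so the connectors and $\Pi$ are edge-disjoint. This proves the claim.

To form a color class, apply the claim repeatedly to the uncolored links, with $X_0$ being the edges already used by this color. A backup graph has at most $h^{29}$ edges, so the class receives at least a fraction $1/(1+\mu h^{29})$ of the uncolored links. Thus $O(\mu h^{29}L)$ colors suffice. By \eqref{eq:h}, the logarithm of this number is $O(hL/g)$.
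\end{proof}

We divide each backup graph into paths called \emph{segments}, of length at most $\ell=h^{22}$. Each edge of $\Pi$ is a segment. Each connector is pruned so that its leaves are terminals, and is split at its terminals and branch vertices into at most $2h+2$ paths. These are then cut into pieces of length $\ell$, with one shorter piece per path if needed. The ends of segments are called \emph{junctions}. Since $k=o(h)$, each link has at most $h^7$ segments and at most $h^7$ junctions.

\section{Proof of Theorem \ref{thm:block} (Simulation of $k$ Rounds)}\label{sec:proof}

\subsection{Description of the Protocol}

Let $w=\lceil L/h^9\rceil$. The simulation consists of $N=Kh^9$ \emph{windows} of $O(w)$ rounds each, where $K$ is a sufficiently large integer depending on $A$. Its total length is thus $O(L)$, and $N\le L$.

Each junction of a link maintains a record for that link, filled with the values that it knows. Before each window and after the last one, every node computes all task results that it can. In each window, the records as they stood at its start are sent as follows:
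\begin{itemize}
\item Each node sends one \emph{direct packet} to each neighbor. It includes the node's records for the at most $h$ links whose trunks contain that edge.
\item Each junction whose alarm bit is set for a link also sends its record along all incident segments of that link. We call these directed segments \emph{active}.
\end{itemize}
A junction merges each received record into its own, including the alarm bit. In addition, once a node has lost $h^7$ direct packets from one neighbor, it sets its alarm bit for every link whose trunk contains that edge.

It remains to implement transmission along segments. An edge and a color together identify a segment, but waiting for a $\nu$-bit color at each of $\ell$ hops would be too slow. We instead spread the colors in a pipelined manner, using Reed--Solomon codes as superimposed codes \cite{KS}. Put
\begin{equation}
b=\lceil\sqrt L\rceil,\qquad B=5h^{11}b,\qquad M=\lceil8w/B\rceil.
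\end{equation}
By \eqref{eq:h}, we have $M\ge\ell$. Encode the colors as words of length $M$ over $\mathbb F_{2^b}$, any two of which agree in at most $\nu/b$ positions.

Number the edges of $G$ by integers up to $n^2$. The \emph{header} of a directed segment consists of a prime modulo which its edge numbers are distinct, followed by their residues in order. The product of the pairwise differences of these numbers has at most $\ell^2L$ prime factors. So the prime can be taken to be $L^{O(1)}$, and the header has $O(\ell\log L)=o(b)$ bits. We say that a directed edge $e'$ \emph{follows} $e$ if it comes immediately after $e$ in some directed segment of some link.

A window has three phases. The first and third consist of $M+\ell$ steps with $B$-bit packets, and the second consists of one step with $2w$-bit packets. By Lemma \ref{lem:packet}, each takes $O(w)$ rounds.
\begin{itemize}
\item \emph{Phase 1.} In step $i\le M$, the start of each active segment sends a token on its first edge, containing the header, $i$, and the $i$-th symbol of the color. Suppose that a token arrives on an edge $e$ having the $q$-th residue in its header. In the next step, it is forwarded on every edge that follows $e$ and has the $(q+1)$-th residue, if there is one. Identical tokens are merged.
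\item \emph{Phase 2.} For each outgoing edge, a node lists the colors whose codewords match a token that it sent on that edge in at least $M/2$ positions. It sends the direct packet, with this color list appended.
\item \emph{Phase 3.} In each step $i\le M$, the start of each active segment sends its record, which advances along the segment by one edge per step. On each edge, it is tagged with the position of its color in the sender's list for that edge. The receiver uses this list to identify the segment. The record is dropped if its color is unlisted or the list was lost.
\end{itemize}
Any tokens, colors, or tagged records that do not fit in a packet are dropped. Whatever the noise, a record is never altered or attributed to the wrong link. Hence all computed values are correct, even if some private inputs are withheld. This proves the second part of Theorem \ref{thm:block}.

\subsection{Analysis of a Single Window}

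Consider any path of at most $\ell$ edges. In Phases 1 and 3, its $i$-th \emph{trip} ($i\le M$) in a given direction consists of the packets on its $q$-th edge in step $i+q-1$, for all $q$. The path is \emph{faulty} in a window if, in either direction, it loses a direct packet, or at least half of the trips in one of these phases contain a loss.

Faults depend only on the erasure pattern. They are independent across windows and across edge-disjoint paths. Distinct trips use distinct packets, so the probability of a fault is at most
\begin{equation}\label{eq:fault}
2\ell\,2^{-2w}+4\cdot2^M(\ell\,2^{-B})^{M/2}\le(2\ell+4)2^{-2w}\le2^{-w}.
\end{equation}

\begin{lemma}\label{lem:delivery}
There is an event $\calE$ of probability at least $1-n^{2-h/4}$ on which, in every window, every active segment that is not faulty delivers its record.
\end{lemma}
\begin{proof}
Say that a link \emph{reaches} a directed edge $e$ if $e$ can be obtained from the first edge of one of its directed segments by at most $\ell$ steps of the ``follows'' relation. By Lemma \ref{lem:color}(c), this relation has in-degree at most $2^\nu$, and each edge lies in at most $2^\nu$ backup graphs. Hence the trunks of the links that reach $e$ contain $2^{O(\ell\nu)}=2^{O(L/h^3)}$ directed edges in total.

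Call a directed edge bad if it loses at least $h^7$ direct packets during the simulation. These events are independent, and each has probability at most $(N2^{-w})^{h^7}\le2^{-L/(2h^2)}$. The probability that $h^3$ of the above edges are bad is therefore at most
\begin{equation}
\big(2^{O(L/h^3)}\,2^{-L/(2h^2)}\big)^{h^3}\le n^{-h/4}.
\end{equation}
Let $\calE$ be the event that this occurs for no $e$.

An alarm requires a bad trunk edge. So on $\calE$, each $e$ is reached by at most $h^4$ links with an alarm, and these have at most $2h^{11}$ directed segments. The residues in a header are distinct, so each such segment contributes at most one token to $e$ per step. Tokens have at most $2b$ bits, and so all of them fit.

A color other than those of these $h^4$ links matches in at most $h^4\nu/b<M/2$ positions. Thus each color list has at most $h^4$ entries, and nothing overflows in Phases 2 and 3. Finally, if an active segment is not faulty, then its color is listed on each of its edges, all these lists arrive, and some trip in Phase 3 carries the record to its end.
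\end{proof}

\subsection{Analysis of a Single Task}

A task is \emph{done} when its destination holds its result, and \emph{ready} when all tasks whose results it uses are done. It is \emph{waiting} in a window if it is ready but not done at the start of that window. A link of strength $\sigma$ is \emph{blocked} in a window if an edge of its backbone is faulty, or at least $\sigma/12$ of its segments are faulty. By \eqref{eq:fault} and edge-disjointness, these two events have probabilities at most
\begin{equation}\label{eq:blocked}
h2^{-w}\le2^{-w/24}\qquad\text{and}\qquad(h^72^{-w})^{\sigma/12}\le2^{-\sigma w/24}.
\end{equation}

\begin{lemma}\label{lem:task}
On $\calE$, each task is waiting in at most $3h^8$ windows in which its link is not blocked.
\end{lemma}
\begin{proof}
Records only gain information, so the records of the link change in at most $h^7\cdot h$ windows. In at most $2h\cdot h^7$ windows, a directed trunk edge suffers one of its first $h^7$ losses of a direct packet. Consider any other window in which the task is ready and the link is not blocked. We claim that the hosts of more than half of the edges of each station all have the same record.

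\textbf{Case 1 (no direct packet on the trunk is lost).} Since no record changes and the trunk is connected, all trunk vertices have the same record.

\textbf{Case 2 (some direct packet on the trunk is lost).} The intended receiver of any such packet has already set its alarm. Moreover, if a trunk vertex has set its alarm, then so has each of its trunk neighbors: the neighbor either loses its packet, or receives it without changing its own record. Hence the whole trunk has set its alarm. By Lemma \ref{lem:delivery}, so has every junction joined to the trunk by non-faulty segments, and the records agree at the two ends of each of these segments.

Let $F$ be the set of faulty edges of $\Pi$. By Lemma \ref{lem:witness}(a), $\Gamma-F$ serves the link. Fewer than $k$ segments are faulty, so some connector has no faulty segment. A path between hosts in $\Gamma-F$ can leave and re-enter $\Pi$ only at terminals, and each such excursion can be replaced by a path in this connector. This proves the claim.

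Since the task is ready, its source holds every result that the task uses. If the source has a single host, this host has already computed the result. Otherwise, any two majorities intersect, so the common record contains all the results used, and hence also the result of the task. In either case the destination holds the result, and the task is not waiting.
\end{proof}

\subsection{Analysis of the Total Delay}

Suppose that $\calE$ holds and some task is not done after $N$ windows. If this task is not ready at the start of window $N$, move to a task that it uses and that is not done at that time. Continue until a waiting task is reached, and assign window $N$ to it. Repeat from this task with window $N-1$, and so on. We obtain a chain, together with a partition of the $N$ windows into possibly empty intervals, one per task, such that each task is waiting throughout its interval.

By Lemma \ref{lem:task}, the assigned link is blocked in all but $3h^9$ windows. We show that with high probability, for all chains and partitions simultaneously, it is blocked in only $O(L/w)=O(h^9)$ windows, with a constant independent of $K$. This is a contradiction for large $K$.

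For a sequence of at most $h$ links or backbones, there are at most $(N+1)^{2h}\le n$ ways to choose disjoint intervals. Fix such a choice, and suppose that each window in these intervals is assigned an event of probability at most $2^{-\sigma w/24}$ that depends only on the erasures in that window. Then at least $x$ of the events occur with probability at most
\begin{equation}\label{eq:tail}
(N2^{-\sigma w/24})^x\le2^{-\sigma wx/48}.
\end{equation}
We combine this with \eqref{eq:blocked} for three types of blocked windows.

\textbf{Faulty backbones.} By Lemma \ref{lem:witness}(b), there are at most $n^5$ choices of backbones and intervals. By \eqref{eq:tail} with $\sigma=1$, each choice has at most $48(A+6)L/w$ such windows, except with total probability $n^{-A-1}$.

\textbf{Faulty segments on links of strength $k$.} By Lemma \ref{lem:chain}, there are $n^{O(k)}$ choices of a chain and intervals. By \eqref{eq:tail} with $\sigma=k$, each choice has $O(L/w)$ such windows, except with total probability $n^{-A-1}$.

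\textbf{Faulty segments on weaker links.} Fix $0\le j<\log k$, and call a link a \emph{$j$-link} if its strength lies in $[2^j,2^{j+1})$. The home $U$ of a $j$-link has $\lambda(U)<2^{j+1}$, so $U=U^{(j)}$. There are at most $k$ such links with a given home $U$: one joins its head to its proxy, and the others exist only if $|Q_U|<k$, in which case they correspond to distinct edges of $Q_U$.

Let $d_j$ be the path pseudometric on $\calT$ in which the edge from $U$ to a child $S$ has length $\log(|U^{(j)}|/|S^{(j)}|)$. By \eqref{eq:psi},
\begin{equation}\label{eq:sumdj}
\sum_j2^{-j}d_j(U,S)=\Psi(S)-\Psi(U).
\end{equation}
If $U'$ is the home of a $j$-link and $Y$ is the lowest common ancestor of $U$ and $U'$, then $d_j(U,U')\ge\log(|Y|/|U'|)$. The sizes of the descendants of $Y$ sum to at most $D|Y|$, and $U$ has at most $D$ ancestors. Hence, summing over the homes of $j$-links,
\begin{equation}\label{eq:kraft}
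\sum_{U'}2^{-d_j(U,U')}\le D^2.
\end{equation}

For a sequence $\omega$ of at most $h$ $j$-links in one region, let $\Lambda_j(\omega)$ be the sum of the $d_j$-distances between consecutive homes. By \eqref{eq:kraft},
\begin{equation}
\sum_\omega2^{-\Lambda_j(\omega)}\le n^3h(kD^2)^h\le n^4.
\end{equation}
We now apply \eqref{eq:tail} with $\sigma=2^j$ and take a union bound. Except with probability $n^{-A-1}$, for every $\omega$ and every choice of intervals, the number of windows blocked by faulty segments is at most
\begin{equation}\label{eq:scale}
\frac{48}{2^jw}\big(\Lambda_j(\omega)+(A+6)L\big).
\end{equation}

Given a chain with homes $U_1,\dots,U_p$, let $\omega_j$ be its subsequence of $j$-links. The triangle inequality, \eqref{eq:sumdj}, and \eqref{eq:variation} give
\begin{equation}
\sum_j2^{-j}\Lambda_j(\omega_j)\le\sum_{i<p}\sum_j2^{-j}d_j(U_i,U_{i+1})=\sum_{i<p}|\Psi(U_{i+1})-\Psi(U_i)|\le16L.
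\end{equation}
The sum of \eqref{eq:scale} over $j$ is therefore $O(L/w)$, as required.

It follows that all tasks are done after $N$ windows, except with probability at most
\begin{equation}
n^{2-h/4}+(2+\log k)n^{-A-1}\le n^{-A}.
\end{equation}
This completes the proof of Theorem \ref{thm:block}, and hence of Theorem \ref{thm:main}.

\subsection{Comparison to Previous Work}

Tracing a delay backwards along a sequence of dependencies is the method of \cite{RS}. There, the union bound costs the logarithm of the degree in every simulated round. In our analysis, a link of strength $\sigma$ divides the corresponding cost by $\sigma$, and \eqref{eq:variation} controls the total cost of the weak links.

Computing ahead is due to \cite{BEGH}, where each leaf of the star sends its responses to all possible messages over $\Theta(\log\log n)$ rounds. Doing this separately for nested cuts of different sizes would multiply the numbers of possibilities. The potential \eqref{eq:psi} shares a single budget of $O(k)$ guessed bits among all cut sizes, which is what allows us to match the lower bound.

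\section{Further Results}

{\bf The additive term.} The term $\log n$ in Theorem \ref{thm:main} is necessary even for $T=1$. In a star, with probability $1-o(1)$, some leaf has all of its first $\lfloor\log n/(2\log(1/\epsilon))\rfloor$ transmissions erased. Within this time, the center cannot learn a uniformly random bit held by that leaf.

{\bf Other channels.} Theorem \ref{thm:main} holds for any fixed discrete memoryless channel $P$ having inputs $x,x'$ and an output $y$ with $P(y|x)>0=P(y|x')$, such as the Z-channel. Sending a bit as $(x,x')$ or $(x',x)$, and declaring an erasure unless $y$ appears, turns two uses of $P$ into an erasure channel. The binary symmetric channel does not have this property. Our alarms rely on losses being detected, and the worst-case slowdown for that channel remains between $\Omega(\log n/\log\log n)$ and $O(\log n)$.

\begin{thebibliography}{99}
\bibitem{RS} S. Rajagopalan and L. Schulman, ``A coding theorem for distributed computation,'' in \emph{ACM Symp. Theory Comput. (STOC)}, 1994.
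\bibitem{ABEGH} N. Alon, M. Braverman, K. Efremenko, R. Gelles, and B. Haeupler, ``Reliable communication over highly connected noisy networks,'' in \emph{ACM Symp. Principles Distrib. Comput. (PODC)}, 2016.
\bibitem{BEGH} M. Braverman, K. Efremenko, R. Gelles, and B. Haeupler, ``Constant-rate coding for multiparty interactive communication is impossible,'' \emph{J. ACM}, vol.~65, no.~1, 2017. Also ECCC TR15-197.
\bibitem{Schulman} L. J. Schulman, ``Coding for interactive communication,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~6, 1996.
\bibitem{survey} R. Gelles, ``Coding for interactive communication: A survey,'' \emph{Found. Trends Theor. Comput. Sci.}, vol.~13, no.~1--2, 2017.
\bibitem{HS} W. M. Hoza and L. J. Schulman, ``The adversarial noise threshold for distributed protocols,'' in \emph{ACM-SIAM Symp. Discrete Algorithms (SODA)}, 2016.
\bibitem{GK} R. Gelles and Y. T. Kalai, ``Constant-rate interactive coding is impossible, even in constant-degree networks,'' ECCC TR17-095, 2017.
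\bibitem{CHHZ} K. Censor-Hillel, B. Haeupler, D. E. Hershkowitz, and G. Zuzic, ``Erasure correction for noisy radio networks,'' arXiv:1805.04165, 2018.
\bibitem{SH} R. T. Sukhavasi and B. Hassibi, ``Tree codes improve convergence rate of consensus over erasure channels,'' arXiv:1204.0301, 2012.
\bibitem{LS} Y. H. Ling and J. Scarlett, ``Maxflow-based bounds for low-rate information propagation over noisy networks,'' arXiv preprint, 2023.
\bibitem{PY} M. Parter and E. Yogev, ``Low congestion cycle covers and their applications,'' in \emph{ACM-SIAM Symp. Discrete Algorithms (SODA)}, 2019.
\bibitem{CDHH} J. Carmesin, R. Diestel, M. Hamann, and F. Hundertmark, ``$k$-blocks: A connectivity invariant for graphs,'' \emph{SIAM J. Discrete Math.}, vol.~28, no.~4, 2014.
\bibitem{Korhonen} T. Korhonen, ``Linear-time algorithms for $k$-edge-connected components, $k$-lean tree decompositions, and more,'' arXiv:2411.02658, 2024.
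\bibitem{AMO} R. K. Ahuja, T. L. Magnanti, and J. B. Orlin, \emph{Network Flows: Theory, Algorithms, and Applications}. Prentice Hall, 1993.
\bibitem{MPX} G. L. Miller, R. Peng, and S. C. Xu, ``Parallel graph decompositions using random shifts,'' in \emph{ACM Symp. Parallelism Algorithms Archit. (SPAA)}, 2013.
\bibitem{ER} P. Erd\H{o}s and R. Rado, ``Intersection theorems for systems of sets,'' \emph{J. London Math. Soc.}, vol.~35, 1960.
\bibitem{ADDJS} I. Alth\"ofer, G. Das, D. Dobkin, D. Joseph, and J. Soares, ``On sparse spanners of weighted graphs,'' \emph{Discrete Comput. Geom.}, vol.~9, 1993.
\bibitem{CLPR} S. Chechik, M. Langberg, D. Peleg, and L. Roditty, ``Fault tolerant spanners for general graphs,'' \emph{SIAM J. Comput.}, vol.~39, no.~7, 2010.
\bibitem{KS} W. Kautz and R. Singleton, ``Nonrandom binary superimposed codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~10, no.~4, 1964.
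\end{thebibliography}

\end{document}
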